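\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\mathrm{Sym}}

\title{A short proof of the $2$-transitivity of shuffle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deck of $kn$ cards, cut into $k$ equal piles, can be perfectly interleaved in $k!$ ways, and these permutations generate the shuffle group $G_{k,kn}$. The classification of shuffle groups was completed in 2023 by Zhang's theorem that $G_{3,3n}$ is $2$-transitive when $n$ is divisible by $3$ and is not a power of $3$. We give a short, self-contained proof of this theorem by considering the least point of an orbit of the stabilizer of the top card. The same proof works for every $k\ge3$ and every $n$ that is not a power of $k$.
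\end{abstract}

\section{Introduction}

Cut a deck of $kn$ cards into $k$ piles of $n$ cards, choose an order of the piles, and rebuild the deck by taking one card from each pile in turn. For $k=2$ this gives the familiar out-shuffle and in-shuffle. Diaconis, Graham and Kantor \cite{DGK} found the group that these two generate, and asked what happens with more piles.

\smallskip
Write $[m]=\{0,1,\ldots,m-1\}$, and number the positions in the deck by $[kn]$, starting from the top. Permutations act on the right. The standard shuffle $\sigma$ and the permutation $\rho_\tau$ that rearranges the piles according to $\tau\in\Sym([k])$ are given by
\begin{equation}\label{gens}
(i+jn)^{\sigma}=ki+j,\qquad (i+jn)^{\rho_\tau}=i+j^{\tau}n
\qquad(i\in[n],\ j\in[k]).
\end{equation}
The \emph{shuffle group} is $G_{k,kn}=\langle\sigma,\rho_\tau\mid\tau\in\Sym([k])\rangle$.

\smallskip
Medvedoff and Morrison \cite{MM} identified $G_{k,kn}$ as a wreath product when $n$ is a power of $k$ (including $n=1$). Cohen, Harmse, Morrison and Wright \cite{CHMW} showed that it is a full affine group when $k=4$ and $n$ is an odd power of $2$, and proposed the following for the remaining decks.

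\begin{conj}\label{conj}
Let $k\ge3$. Then $A_{kn}\le G_{k,kn}$, unless $n$ is a power of $k$, or $k=4$ and $n$ is a power of $2$.
\end{conj}

Amarra, Morgan and Praeger \cite{AMP} settled several infinite families of cases. Xia, Zhang and Zhu then reduced the conjecture to the $2$-transitivity of $G_{k,kn}$, which they established when $k\ge4$ or $k\nmid n$. The last case, $k=3$ and $3\mid n$, is the main theorem of Zhang \cite{Z}. The two works are combined in \cite{XZZZ}. In 2026, Marsh \cite[Theorem 1.2]{Ma} showed that $\sigma$ and the cyclic permutation of the piles already generate a $2$-transitive group when $k\ge3$ and $n$ is not a power of $k$.

The purpose of this note is to give a simpler proof of Zhang's theorem. The value of $k$ makes no difference to the argument, so we prove the general statement, which is \cite[Theorem 1.4]{XZZZ}.

\begin{theorem}\label{main}
Let $k\ge3$ and suppose that $n$ is not a power of $k$. Then $G_{k,kn}$ is $2$-transitive on $[kn]$. In particular, $G_{3,3n}$ is $2$-transitive for every multiple $n$ of $3$ that is not a power of $3$.
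\end{theorem}

Conjecture \ref{conj} follows from this and the reduction theorem \cite[Theorem 1.3]{XZZZ}: if $k\ge3$ and $G_{k,kn}$ is $2$-transitive, then either $A_{kn}\le G_{k,kn}$, or $k=4$ and $n$ is an odd power of $2$. That reduction depends on the classification of finite simple groups, and we neither use nor reprove it.

\smallskip
Several of our ingredients are known. The factorization $n=k^st$ with $k\nmid t$, the permutations in Lemma \ref{scale} and the use of a point stabilizer all occur in \cite{Z,XZZZ}, where the first $t$ positions are handled by a descent. Lemma \ref{jump} and Step 1 below are a variant of Marsh's commutator construction \cite[Section 3]{Ma}, which uses the same rotation modulo $kt$.

The earlier proofs reach the rest of the deck by tracking the base-$k$ digits of $\lfloor x/t\rfloor$ for a position $x$. In \cite{Z,XZZZ} this is an induction on the number of digits equal to $k-1$, with several cases. In \cite{Ma} it is done by connecting digit strings through an auxiliary digraph. The new point here is that the digits can be ignored. We show that every position can be moved to a multiple of $k$ within its own packet of $kt$ consecutive positions. The inverse shuffle then divides it by $k$, so a single descent covers the whole deck. Our argument uses transpositions of the piles, and does not recover Marsh's stronger theorem.

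\smallskip
Section 2 constructs the permutations we need, and Section 3 proves Theorem \ref{main}.

\section{Preliminaries}

From now on $k\ge3$, $G=G_{k,kn}$ and $n=k^st$, where $s\ge0$, $t>1$ and $k\nmid t$. For a divisor $d$ of $n$ and $\tau\in\Sym([k])$, define a permutation $\rho_{\tau,d}$ of $[kn]$ by
\[
(i+jd+qkd)^{\rho_{\tau,d}}=i+j^{\tau}d+qkd
\qquad(i\in[d],\ j\in[k],\ q\in[n/d]).
\]
Thus $\rho_{\tau,n}=\rho_\tau$, while $\rho_{\tau,1}$ applies $\tau$ to the remainder modulo $k$. Note that $\rho_{\tau,d}$ fixes $0$ whenever $\tau$ does.

\begin{lem}\label{scale}
For every $\tau\in\Sym([k])$, both $\rho_{\tau,1}$ and $\rho_{\tau,t}$ lie in $G$.
\end{lem}

\begin{proof}
By \eqref{gens}, $\rho_{\tau,1}=\sigma^{-1}\rho_\tau\sigma$. Now let $kd\mid n$, and write a position as $x=i+jd+qkd+an$ with $i\in[d]$, $q\in[n/(kd)]$ and $j,a\in[k]$. Then
\[
x^\sigma=(ki+a)+j\cdot kd+q\cdot k^2d,\qquad\text{where }ki+a\in[kd].
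\]
Replacing $j$ by $j^\tau$ applies $\rho_{\tau,d}$ to $x$ and $\rho_{\tau,kd}$ to $x^\sigma$. Hence $\rho_{\tau,d}=\sigma\rho_{\tau,kd}\sigma^{-1}$, and so $\rho_{\tau,t}=\sigma^s\rho_\tau\sigma^{-s}$.
\end{proof}

Divide the deck into \emph{packets} $\{m,m+1,\ldots,m+kt-1\}$, where $m$ runs over the multiples of $kt$ in $[kn]$. The permutations $\rho_{\tau,1}$ and $\rho_{\tau,t}$ map each packet to itself.

\begin{lem}\label{jump}
Some $\gamma\in G$ fixes $0$ and maps $y-1$ to $y+1$ for every $y\in[kn]$ that is divisible by $k$ but not by $kt$.
\end{lem}

\begin{proof}
Identify each packet with $\mathbb{Z}_{kt}$ by reduction modulo $kt$. If $\tau$ is the cycle $j\mapsto j+1 \pmod k$, then $\rho_{\tau,t}$ and its inverse act on each packet as the rotations $r\mapsto r\pm t$. Modulo $k$, the numbers $t$ and $-t$ are nonzero, and they are not both $-1$ because $k\ge3$. So one of the two rotations, say $\lambda\colon r\mapsto r+e$, has $e\equiv c\pmod k$ with $1\le c\le k-2$. Put
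\[
\gamma=\lambda\,\rho_{(c-1,\,c+1),1}\,\lambda^{-1}\in G.
\]
If $r\in\mathbb{Z}_{kt}$ is a multiple of $k$, then the middle factor fixes $r+e$ and maps $r+e-1$ to $r+e+1$. Hence $\gamma$ fixes $r$ and maps $r-1$ to $r+1$. The lemma follows, since $y-1$, $y$ and $y+1$ lie in the same packet.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be the stabilizer of $0$ in $G$. Since $G$ does not fix $0$, it is enough to show that every $H$-orbit $\Delta\ne\{0\}$ contains $1$. Let $x$ be the least element of $\Delta$, and let $P=\{m,\ldots,m+kt-1\}$ be the packet containing $x$. By \eqref{gens}, $\sigma^{-1}$ lies in $H$ and divides each multiple of $k$ by $k$. In particular $k\nmid x$, by the minimality of $x$.

\medskip
\textsf{Step 1.} $\Delta$ contains every element of $P$ that is not divisible by $k$.

\smallskip
These elements form the $t$ runs
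\[
R_i=\{m+ki+1,\ldots,m+ki+k-1\}\qquad(i\in[t]).
\]
The permutations $\rho_{\tau,1}$ with $0^\tau=0$ lie in $H$ and act transitively on each run. For $1\le i<t$, the element $\gamma\in H$ of Lemma \ref{jump} maps the last point of $R_{i-1}$ to the first point of $R_i$. So all the runs lie in one $H$-orbit, and this orbit contains $x$.

\medskip
\textsf{Step 2.} $\Delta$ also contains a multiple of $k$ in $P$, namely $y=m+k(t-1)$.

\smallskip
As $t>1$, we have $k(t-1)\ge t$. Hence $y=m+i+jt$ with $i\in[t]$ and $1\le j\le k-1$. As $k\ge3$, we may choose $j'=j\pm1$ with $1\le j'\le k-1$. Then $\rho_{(j,j'),t}$ lies in $H$ and maps $y$ to $y\pm t\in P$. This point is not divisible by $k$, so it lies in $\Delta$ by Step 1. Therefore $y\in\Delta$.

\medskip
\textsf{Step 3.} $1\in\Delta$.

\smallskip
By Step 2, $\Delta$ contains $y^{\sigma^{-1}}=y/k$. Thus
\[
m\le x\le \frac yk<\frac{m+kt}{k},
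\]
which gives $(k-1)m<kt$. Since $m$ is a multiple of $kt$, this forces $m=0$. Now Step 1 shows that $1\in\Delta$.
\end{proof}

\begin{example}
Take $k=3$ and $n=6$, so that $t=2$. On each of the three packets, identified with $\mathbb{Z}_6$, the proof uses
\[
\rho_{(1,2),1}=(1\;2)(4\;5),\qquad \gamma=(2\;4)(5\;1),\qquad \rho_{(1,2),2}=(2\;4)(3\;5).
\]
The first two join $1,2,4,5$, and the third joins them to $3$. For instance, position $13$ descends to $1$, with the top card fixed, as follows:
\[
13\xrightarrow{\ \gamma\ }17\xrightarrow{\ \rho_{(1,2),2}\ }15\xrightarrow{\ \sigma^{-1}\ }5\xrightarrow{\ \gamma\ }1.
\]
\end{example}

\end{document}
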